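\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Mm}{\mathcal M}
\newcommand{\del}{\backslash}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Excluded minors of fixed rank]
{Excluded minors of fixed rank for graphical matroids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Funk and Mayhew proved that the classes of frame, lifted-graphic, and quasi-graphic matroids each have finitely many excluded minors of any given rank $r$.
We give one short argument that covers all three classes.
It uses neither long lines nor canonical representations, and it lowers the bound on the size of such an excluded minor from $r^{O(r^2)}$ to $r^{O(r)}$.
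\end{abstract}

\maketitle

Call a matroid \emph{frame} if it is a restriction of a matroid with a basis $B$ such that each element lies in the closure of some set of at most two members of $B$.
Call it \emph{lifted-graphic} if it has the form $N \del e$, where $N/e$ is graphic.
Both classes are minor-closed and contain the graphic matroids, and Zaslavsky \cite{ZasII, ZasFrame} described both in terms of biased graphs.

Neither class has a finite list of excluded minors: Chen and Geelen \cite{CG} constructed an infinite family for each.
The ranks in these families are unbounded, and Funk and Mayhew \cite{FM} proved that this is unavoidable.

\begin{mainthm} \label{thm:frame}
For every $r \geq 1$, the class of frame matroids has finitely many excluded minors of rank $r$.
\end{mainthm}

\begin{mainthm} \label{thm:lift}
For every $r \geq 1$, the class of lifted-graphic matroids has finitely many excluded minors of rank $r$.
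\end{mainthm}

The corresponding statement fails for some minor-closed subclasses of these classes, as DeVos, Funk, and Pivotto \cite{DFP} showed.

Geelen, Gerards, and Whittle \cite{GGW} placed both classes inside a third.
They call a graph $G$ a \emph{framework} for a matroid $M$ when
\begin{enumerate}
\item $G$ has edge set $E(M)$;
\item $\rank(E(H)) \leq |V(H)|$ whenever $H$ is a component of $G$;
\item no non-loop edge incident with a vertex $v$ lies in $\cl(E(G-v))$; and
\item no circuit of $M$ induces a subgraph with three or more components.
\end{enumerate}
The matroids that admit a framework are the \emph{quasi-graphic} matroids.
Chen and Geelen \cite{CG} conjectured that this class has finitely many excluded minors.
The third theorem of \cite{FM} confirms this one rank at a time.

\begin{mainthm} \label{thm:quasi}
For every $r \geq 1$, the class of quasi-graphic matroids has finitely many excluded minors of rank $r$.
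\end{mainthm}

The proofs in \cite{FM} are the only ones we know of, and they treat the classes in turn.
For each class, Funk and Mayhew choose a notion of canonical graph, analyse how the long lines of a matroid can appear in such a graph, and count the canonical graphs.
They deduce that an excluded minor has no very long line.
For the three classes they obtain the bounds $5r^{5r^2+2}$, $3r^{6r^2+2}$, and $(3r^2)^{12r^2+2}$ on its number of elements.

We prove the three theorems together, without determining or counting the representations of any matroid.
One further paragraph gives the following bound, which is smaller than those above when $r$ is large.

\begin{mainthm} \label{thm:bound}
Let $\Mm$ be one of the three classes, and let $M \notin \Mm$ be a matroid of rank $r \geq 1$ all of whose single-element deletions are in $\Mm$.
Then $|E(M)| \leq (6r^3)^{9r+1}$.
\end{mainthm}

\section{Preliminaries} \label{sec:prelim}

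Matroid terminology follows \cite{Oxley}, and matroids are counted up to isomorphism.
Graphs may have loops and parallel edges.
A \emph{link} is a non-loop edge, and a loop contributes two to the degree of its vertex.
For a set $X$ of edges of $G$, let $V(X)$ be the set of their ends, and let $G[X]$ be the subgraph with vertex set $V(X)$ and edge set $X$.

\subsection{Frame and lifted-graphic matroids}

The only result we quote is Zaslavsky's description of these two classes, in the form given to it by Geelen, Gerards, and Whittle.

\begin{thm}[{\cite[Sections 5 and 6]{GGW}}] \label{thm:Zas}
Let $M$ be a matroid.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M$ is frame if and only if it has a framework in which every circuit of $M$ induces a connected subgraph.
\item $M$ is lifted-graphic if and only if it has a framework in which the union of any two vertex-disjoint cycles is dependent in $M$.
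\end{enumerate}
\end{thm}

The forward implications can be read off from Zaslavsky's lists of circuits \cite{ZasII, ZasFrame}.
For the converses, see Lemmas 5.4 and 6.4 and Theorems 5.3 and 6.3 of \cite{GGW}.

\subsection{Bad sets}

From now on, $\Mm$ is a fixed one of the three classes.
Let $M$ be a matroid and let $G$ be any graph with edge set $E(M)$.
A set $X \subseteq E(M)$ is \emph{bad} in $G$ if one of the following holds.
\begin{enumerate}[label=(B\arabic*)]
\item $X$ is independent and $|X| > |V(X)|$.
\item $X$ is a circuit, and $G[X]$ has a vertex of degree one or has more than two components.
\item $\Mm$ is the class of frame matroids, $X$ is a circuit, and $G[X]$ is disconnected.
\item $\Mm$ is the class of lifted-graphic matroids, $X$ is independent, and $G[X]$ contains two vertex-disjoint cycles.
\end{enumerate}
Observe that a bad set has at most $\rank(M)+1$ elements, and that whether $X$ is bad depends only on $M|X$ and $G[X]$.
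If $G$ has no bad set, we call it a \emph{graph for $M$}.

\begin{lem} \label{lem:bad}
A matroid $M$ belongs to $\Mm$ if and only if there is a graph for $M$.
Every graph for $M$ is a framework for $M$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:Zas}, it is enough to show that a graph $G$ with edge set $E(M)$ is a framework exactly when no set satisfies (B1) or (B2).
The closure of $E(G-v)$ contains a link incident with $v$ if and only if $v$ has degree one in $G[C]$ for some circuit $C$.
So (3) and (4) together say that no set satisfies (B2).
If no set satisfies (B1), then we obtain (2) by considering a basis of $E(H)$.

Finally, suppose that (2) and (3) hold and that some set satisfies (B1).
Then some component $H$ of $G$ contains such a set; choose $X \subseteq E(H)$ maximal subject to (B1).
By (2), $|V(X)| < |X| \leq |V(H)|$, so $H$ has a link $f$ with exactly one end in $V(X)$.
By (3), applied at the other end, $X \cup \{f\}$ is independent.
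This set has one more edge and one more vertex than $X$, contrary to maximality.
\end{proof}

\subsection{Critical matroids}

Call $M$ \emph{critical} if $M \notin \Mm$ but $M \del e \in \Mm$ for every element $e$.
Every excluded minor for $\Mm$ is critical.
The next two observations appear, in slightly different forms, in \cite{FM}.

\begin{lem} \label{lem:simple}
A critical matroid $M$ is simple.
\end{lem}

\begin{proof}
Suppose that $e$ is a loop of $M$ or is parallel to an element $f$, and take a graph for $M \del e$.
In the first case add $e$ as a loop at a new vertex, and in the second add $e$ with the same ends as $f$.
The circuit $\{e\}$, or $\{e,f\}$, is not bad.
Any other circuit or independent set containing $e$ arises in the second case and avoids $f$.
It is not bad either, since replacing $e$ by $f$ would give a bad set in the original graph.
So we have a graph for $M$, a contradiction.
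\end{proof}

\begin{lem} \label{lem:vertices}
If $G$ is a graph for a simple matroid of rank at most $r$, then $G$ has at most $r$ loops and at most $2r$ non-isolated vertices.
\end{lem}

\begin{proof}
Two loops at one vertex would satisfy (B1).
Hence a circuit made up of loops of $G$ would induce at least three components, and so would satisfy (B2).
The loops of $G$ therefore form an independent set; extend it to a basis $B$.
If an edge $f$ had an end $v \notin V(B)$, then $f$ would be a link outside $B$, and $v$ would have degree one in the fundamental circuit of $f$.
Thus $V(B)$, which has size at most $2r$, contains every non-isolated vertex.
\end{proof}

\subsection{Overview}

Let $M$ be critical, so that each element $e$ comes with a graph $G_e$ for $M \del e$.
Imagine that $e$ is hidden from us, and that we know only a subgraph $K$ of $G_e$.
Using $K$ and $M$, we guess the ends of all the remaining elements.
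Since $M \notin \Mm$, the guess has a bad set.
Either $e$ is one of the few elements of this set, or the set contains an edge on which the guess disagrees with $G_e$.
In the latter case we are told the true ends of that edge, add it to $K$, and guess again.
Each correction reveals a loop or raises the rank of some set $E(K-v)$, so there are few corrections.
Thus $e$ is identified by a bounded number of answers, each taken from a bounded list, and this bounds $|E(M)|$.

The plan of comparing graphs for the single-element deletions comes from \cite{FM}.
That paper also uses the closures of the sets $E(G-v)$ to position the elements of long lines, and the use of these sets to recognise a graph goes back to Seymour \cite{Seymour}.
Our counting is an instance of the bounded search tree method \cite{DF}, phrased in the manner of learning from counterexamples \cite{Angluin}.

\section{Finitely many excluded minors} \label{sec:finite}

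Let $M$ be a critical matroid of rank $r \geq 1$ with ground set $E$, and put $V = \{1, \ldots, 2r\}$.
Ranks and closures are taken in $M$.
By Lemmas \ref{lem:bad}--\ref{lem:vertices}, after adding or removing isolated vertices, we may fix for each $e \in E$ a graph $G_e$ for $M \del e$ that has vertex set $V$ and at most $r$ loops.

Let $K$ be any graph with vertex set $V$ and $E(K) \subseteq E$.
For $f \in E - E(K)$, put
\[
D_K(f) = \{ v \in V : f \notin \cl(E(K-v)) \}.
\]
Extend $K$ to a graph $K^+$ with edge set $E$ as follows.
If $|D_K(f)| = 2$, let $f$ join the two vertices of $D_K(f)$; otherwise let $f$ be a loop at vertex $1$.
As $M \notin \Mm$, Lemma \ref{lem:bad} shows that $K^+$ has a bad set.
Fix one such set $X(K)$ for each $K$.
Then $|X(K)| \leq r+1$.
It is essential that $X(K)$ is chosen without reference to any of the graphs $G_e$.

\begin{lem} \label{lem:step}
Suppose that $K$ is a subgraph of $G_e$ and that $e \notin X(K)$.
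Then there is an edge $f \in X(K) - E(K)$ such that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f$ is a loop of $G_e$, or
\item $f$ is a link of $G_e$, and $f \notin \cl(E(K-v))$ for some vertex $v$ that is not an end of $f$ in $G_e$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $X(K) \subseteq E - \{e\}$ is bad in $K^+$ but not in $G_e$, so some $f \in X(K)$ has different sets of ends in these two graphs.
Both graphs contain $K$, so $f \notin E(K)$.
Suppose that $f$ is a link of $G_e$, with ends $u$ and $w$.
Since $E(K-u) \subseteq E(G_e-u)$, framework condition (3) gives $u \in D_K(f)$, and likewise $w \in D_K(f)$.
If $D_K(f)$ were equal to $\{u,w\}$, then $f$ would have the same ends in $K^+$ as in $G_e$.
Hence $D_K(f)$ contains a third vertex $v$, and (b) holds.
\end{proof}

\begin{thm} \label{thm:size}
$|E| \leq (6r^3)^{2r^2+r+1}$.
\end{thm}

\begin{proof}
For each $e \in E$ we build a sequence $K_0, K_1, \ldots$ of subgraphs of $G_e$, starting from the edgeless graph $K_0$ on $V$.
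If $e \in X(K_i)$, stop.
Otherwise take an edge $f$ given by Lemma \ref{lem:step} for $K = K_i$, and form $K_{i+1}$ by adding $f$ to $K_i$ with the ends it has in $G_e$.

At most $r$ steps add a loop.
The sum $\sum_{v \in V} \rank(E(K_i-v))$ never decreases and never exceeds $2r^2$, and by (b) it increases whenever a link is added.
So every sequence stops after at most $t = 2r^2+r$ steps.

Now let $e$ vary.
Given $K_i$, the graph $K_{i+1}$ is specified by an element of $X(K_i)$ and a set of one or two vertices.
The number of possibilities is therefore at most $(r+1) \cdot r(2r+1) \leq c$, where $c = 6r^3$.
By induction, at most $c^i$ graphs occur as $K_i$ in the sequences of all the elements of $E$ together.
Every element lies in $X(K)$, where $K$ is the last graph of its sequence.
Hence
\begin{equation} \label{eq:count}
|E| \leq (r+1)(1 + c + \cdots + c^t) \leq 2(r+1)c^t \leq c^{t+1}, \tag{$*$}
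\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:frame}, \ref{thm:lift}, and \ref{thm:quasi}]
A rank-$r$ excluded minor for $\Mm$ is critical, so Theorem \ref{thm:size} bounds its size in terms of $r$.
Only finitely many matroids meet this bound.
\end{proof}

\section{A smaller bound} \label{sec:bound}

Inequality \eqref{eq:count} holds for any $t$ that bounds the number of steps in every sequence.
We show that $t = 9r$ will do, by passing to a random set of vertices.
This device is borrowed from the study of fault-tolerant spanners \cite{DK}, and our use of it is modelled on that of Bodwin and Patel \cite{BP}.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Keep the notation of Section \ref{sec:finite}, and fix $e \in E$.
Let $f_1, \ldots, f_m$ be the links added in the sequence for $e$, in order, and let $v_j$ be the vertex that Lemma \ref{lem:step}(b) supplies for $f_j$.
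Thus $v_j$ is not an end of $f_j$, and $f_j$ is not spanned by those of $f_1, \ldots, f_{j-1}$ that avoid $v_j$.
Choose a subset $U$ of $V$ uniformly at random, and let $I$ consist of those $f_j$ that have both ends in $U$ and satisfy $v_j \notin U$.
If $f_j \in I$, then every member of $I$ avoids $v_j$, so $f_j$ is not spanned by the earlier members of $I$.
Hence $I$ is independent, and $|I| \leq r$.
Each $f_j$ belongs to $I$ with probability $1/8$, so taking expectations gives $m \leq 8r$.
As at most $r$ loops are added, \eqref{eq:count} holds with $t = 9r$.
\end{proof}

\end{document}
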